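\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\begin{document}

\title{KBSM of small $3$-manifolds with boundary of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Przytycki conjectured that the Kauffman Bracket Skein Module (\emph{KBSM}) of a $3$-manifold without closed essential surfaces is torsion free. We consider all such manifolds whose boundary is non-empty and consists of surfaces of genus at least two. We prove that their \emph{KBSM} over $\Z[A^{\pm1}]$ has no $(A^n-1)$-torsion for any $n$. The module is flat, hence torsion free, if it is finitely generated over the skein algebra of the boundary, or if the manifold has a handle decomposition without essential meridional surfaces.
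\end{abstract}

\section{Introduction}

\noindent The skein modules of J. Przytycki \cite{P1} and V. Turaev \cite{T} carry polynomial link invariants over to arbitrary $3$-manifolds. We work with the one built from the Kauffman bracket. Throughout, $R=\Z[A^{\pm1}]$ and $\delta=-A^2-A^{-2}$.

\begin{definition}
The \emph{Kauffman Bracket Skein Module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the $R$-module generated by the isotopy classes of unoriented framed links in $M$, the empty link included, with the relations
\[
L_+=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=\delta L .
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_+$. For an $R$-algebra $k$ we put $\Sk(M;k)=\Sk(M)\otimes_Rk$.
\end{definition}

\noindent A compact, connected, oriented $3$-manifold is \emph{small} if it is irreducible and each closed orientable incompressible surface in it is parallel to the boundary. Przytycki conjectured that $\Sk(M)$ is torsion free for small $M$ (\cite[Conjecture 4.3]{O}). The evidence comes mainly from explicit bases. These are known for $I$-bundles over surfaces and lens spaces \cite{P2}, for the exteriors of two-bridge knots and links and of torus knots \cite{L1,LT,M1}, and for the product of a disk with two holes and $S^1$ \cite{DM}. In the other direction, essential spheres, tori and surfaces of higher genus can all produce torsion \cite{HP,P2,BD,K}. The torsion found in these papers is \emph{cyclotomic}: it is annihilated by some $A^n-1$.\medskip

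\noindent In this paper we treat the conjecture without computing a basis and without restricting the Heegaard genus. Let $M$ be small, with $\partial M$ non-empty and all of its components of genus at least two. Our main result (Theorem \ref{main}) is that \emph{$\Sk(M)$ has no cyclotomic torsion}. Moreover, $\Sk(M)/(A^n-1)$ is flat over $R/(A^n-1)$. We then show (Theorem \ref{flat}) that $\Sk(M)$ is flat over $R$, so that the conjecture holds for $M$, in each of two cases:
\begin{description}
\item[$(1)$] $\Sk(M)$ is finitely generated over the skein algebra of $\partial M$;
\item[$(2)$] $M$ has a handle decomposition without essential meridional surfaces.
\end{description}
Over $\Q(A)$, finite generation always holds \cite{JR}, but $(1)$ asks for it over $R$. Case $(2)$ includes all the hyperbolic manifolds with geodesic boundary that have an ideal triangulation with one edge (Corollary \ref{oneedge}).

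We do not prove the whole conjecture. Closed manifolds and manifolds with a torus in the boundary are not covered, and we exclude non-cyclotomic torsion only under $(1)$ or $(2)$.\medskip

\noindent We attach a four-term complex to each $2$-handle of $M$ and show that the resulting total complex is a resolution whenever $A$ is a root of unity. Other complexes ending in $\Sk(M)$ appear in \cite{BFK,TW}; ours comes from a morphism of Graham and Lehrer \cite{GL} between modules over the affine Temperley--Lieb category. At roots of unity we use the Chebyshev homomorphism of Bonahon and Wong \cite{BW}, which Detcherry, Kalfagianni and Sikora \cite{DKS} applied to closed small manifolds. Proposition \ref{free} is a skein version of the Cohen--Macaulay property of modules of covariants \cite{St,VdB}.

\section{Diagrams of tangles in a thickened graph}

\noindent Let $\Gamma$ be a finite trivalent ribbon graph and $F$ the oriented surface obtained by thickening it. Cut $F$ along one transverse arc for each half-edge. The pieces are a hexagon for each vertex and a rectangle for each edge. Choose a set $E_0$ of edges, and mark one point of $\partial F$ in the rectangle of each edge of $E_0$.

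Consider the skein module of framed tangles in $F\times I$ that end at the marked points. The skein algebra $\Sk(F)=\Sk(F\times I)$ acts on it by stacking on top. The diagrams with no crossings and no contractible circles form a basis \cite{P2,PS2}. Such a diagram has a unique normal position, in which no arc in a piece returns to the cut it started from. It is then determined by the numbers of arcs in the three corners of each hexagon.

For a vector $a$ indexed by the corners, let $|a|$ be the sum of its coordinates. For a half-edge $\eta$, let $h_\eta(a)$ be the sum of the two coordinates adjacent to $\eta$. The linear map $a\mapsto h(a)$ is invertible over $\Q$. Order the halves $e',e''$ of each edge $e$, and put
\[
L(a)_e=h_{e'}(a)-h_{e''}(a),\qquad
\Lambda_\chi=\{a\text{ integral}: a\ge0,\ L(a)=\chi\},\qquad \Lambda=\Lambda_0 .
\]
The basis diagrams are indexed by the union of the sets $\Lambda_\chi$ with $\chi_e=\pm1$ for $e\in E_0$ and $\chi_e=0$ otherwise. We write $[a]$ for the diagram of $a$. The monoid $\Lambda$ is finitely generated and indexes the multicurves.

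The next lemma is standard when there are no marked points \cite{AF,PS2}.

\begin{lemma}\label{lead}
For $b\in\Lambda$ and $a\in\Lambda_\chi$ there is an integer $\beta$ such that, for all $N\ge1$,
\[
[b]^N[a]=A^{N\beta}[a+Nb]+\text{lower terms}.
\]
The lower terms are multiples of diagrams $[a']$ with $h(a')\le h(a+Nb)$ and $|a'|<|a+Nb|$.
\end{lemma}

\begin{proof}
Draw $[a]$ and $[b]$ in normal position, disjoint in the hexagons, so that they form a braid in each rectangle. In a marked rectangle, regard the marked point as an extra endpoint on the cut that has fewer endpoints. Exactly one state smooths every braid to the trivial one. It gives $[a+b]$ with a coefficient $A^\beta$. Every other state contains an arc returning to a cut, and removing this arc lowers the intersection numbers. Replacing $[b]$ by $N$ parallel copies replaces each crossing by $N$ crossings of the same kind.
\end{proof}

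\begin{lemma}\label{CM}
Suppose that $\Gamma$ is connected, with first Betti number $g\ge2$, and that $E_0$ lies in a spanning tree. Let $k$ be a field. Then $k[\Lambda]$ has dimension $3g-3$. For each $\chi$ as above, $k[\Lambda_\chi]$ is either zero or a finitely generated maximal Cohen--Macaulay $k[\Lambda]$-module.
\end{lemma}

\begin{proof}
There are $6g-6$ corners and $3g-3$ edges. The map $L$ is onto over $\Q$ and vanishes on $\mathbf 1=(1,\dots,1)$. This gives the dimension.

Let $V=2g-2$ be the number of vertices. Removing an edge $e$ from the spanning tree leaves two components. For a half $\eta$ of $e$, let $\lambda_\eta V$ be the number of vertices in the component that does not contain the vertex of $\eta$. Then $\lambda_{e'}+\lambda_{e''}=1$, and the numbers $\lambda_\eta$ at any vertex add up to $(V-1)/V<1$.

Define a rational vector $s$ by $h_{e'}(s)=\chi_e\lambda_{e'}$ and $h_{e''}(s)=-\chi_e\lambda_{e''}$ for $e\in E_0$, and $h_\eta(s)=0$ on all other half-edges. Then $L(s)=\chi$. Each coordinate of $s$ has the form $(h_1+h_2-h_3)/2$, where $h_1,h_2,h_3$ are the values at one vertex. It therefore lies in $(-\frac12,\frac12)$. So $t=s-\frac12\mathbf 1$ satisfies $L(t)=\chi$ and has coordinates in $(-1,0)$.

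We finish with the usual argument for conic modules \cite{St}. Choose $m\geq1$ with $mt$ integral. The map $a\mapsto m(a-t)$ is a bijection from $\Lambda_\chi$ onto the set of $b\in\Lambda$ with $b\equiv-mt\pmod m$. Hence $k[\Lambda_\chi]$ is a direct summand of $k[\Lambda]$, regarded as a module over $k[m\Lambda]\cong k[\Lambda]$. The ring $k[\Lambda]$ is finite over $k[m\Lambda]$, and it is Cohen--Macaulay by Hochster's theorem on normal affine monoids \cite{Ho}.
\end{proof}

\section{Kauffman bracket skein module of a handlebody at a root of unity}\label{root}

\noindent Let $H$ be a handlebody of genus $g\ge2$ and $\Sigma=\partial H$. For a finite set $Q$ of framed points of $\Sigma$, let $\Sk(H,Q)$ be the skein module of tangles ending at $Q$. Fix $Q$ with $|Q|\le2g-3$. A connected trivalent graph of Betti number $g$ has a spanning tree with $2g-3$ edges. We may therefore identify $H$ with $F\times I$, where $F$ is \emph{planar} and $Q$ is the set of marked points of Lemma \ref{CM}.

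In this section $k$ is an algebraically closed field, of any characteristic, in which $A$ is a root of unity. Let $\ell$ be the order of $A^4$. Define the polynomials $T_n$ by $T_n(x+x^{-1})=x^n+x^{-n}$. For a framed knot $K$, the element $T_n(K)$ is formed using parallel copies of $K$.

Let $\mathcal O$ be the skein algebra of $F$ over $k$ with parameter $-1$. It is commutative and finitely generated. A knot in the class $w\in\pi_1H$ is the function $-\tr\rho(w)$ of a representation $\rho$ \cite{Bu,PS1}. Every homomorphism from $\mathcal O$ to an algebraically closed field comes from a semisimple representation of $\pi_1H$ in $SL_2$ of that field; see \cite{Ch} for arbitrary characteristic. Let $Z\subset\mathcal O$ be the subalgebra generated by the elements
\[
z_w=(\tr w)^2-2,\qquad w\in\pi_1H .
\]
Then $\mathcal O$ is finite over $Z$, and $Z$ is finitely generated.

\begin{lemma}\label{frob}
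For each $Q'\subset Q$, the space $\Sk(H,Q';k)$ is a $Z$-module. The element $z_w$ acts on a tangle by adding $T_{2\ell}(K)$, where $K$ is any framed knot in the class $w$ that is disjoint from the tangle.
\end{lemma}

\begin{proof}
Put $\epsilon=A^{\ell^2}$, so that $\epsilon^4=1$. We use two results of \cite{BW,L2}.
\begin{description}
\item[$(i)$] Applying $T_\ell$ to every component of a link defines an algebra homomorphism from the skein algebra of $F$ with parameter $\epsilon$ to the one with parameter $A$.
\item[$(ii)$] Passing $T_\ell(K)$ through another strand multiplies a skein element by $A^{2\ell}=\pm1$.
\end{description}
They are proved for a complex root of unity $\zeta$. They are identities in free $\Z[\zeta]$-modules, so they also hold over $k$.

Next we compare the parameters $-1$ and $\epsilon$, in the spirit of \cite{M2}. Let $i\in k$ satisfy $i^2=-1$. For a state $s$ of a link diagram $D$ in $F$, let $p(s)$ and $n(s)$ count the positive and negative markers, and let $\|s\|$ count all the circles. Since $F$ is planar, switching one marker changes $\|s\|$ by one. Hence
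\[
c(D)=i^{p(s)-n(s)}(-1)^{\|s\|}
\]
does not depend on $s$. When the parameter is multiplied by $i$, the coefficient in $D$ of a multicurve with $j$ components is multiplied by $c(D)(-1)^j$.

Suppose that $D$ is the blackboard double of a diagram. Orient the two copies oppositely and take the oriented smoothing. The writhe and the rotation number vanish, so $p(s)=n(s)$ and $\|s\|$ is even. Thus $c(D)=1$. It follows that the linear relations among doubled links are the same for all parameters that are fourth roots of unity. Therefore $z_w\mapsto T_2(K)$ defines a homomorphism from $Z$ to the skein algebra with parameter $\epsilon$.

Composing with $(i)$ gives a homomorphism $Z\to\Sk(F;k)$ with $z_w\mapsto T_{2\ell}(K)$. By $(ii)$, the element $T_{2\ell}(K)=T_\ell(K)^2-2$ passes freely through other strands. So it can always be moved to the top of $F\times I$.
\end{proof}

\noindent In particular, the action of $Z$ commutes with gluing any tangle into a collar of $\Sigma$.

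\begin{proposition}\label{free}
There is a polynomial subring $\mathcal P\subset Z$ in $3g-3$ variables over which all the modules $\Sk(H,Q';k)$, $Q'\subset Q$, are free of finite rank.
\end{proposition}

\begin{proof}
Filter $\Sk(H,Q';k)$ by $|a|$. The associated graded space is a sum of spaces $k[\Lambda_\chi]$. Put $N=4\ell$. If $[b]$ is a simple closed curve, then $T_N([b])=T_{2\ell}([b])^2-2$ acts as an element of $Z$. Since $A^N=1$, Lemma \ref{lead} shows that it induces the shift $[a]\mapsto[a+Nb]$ on the graded space.

Such vectors $b$ generate $\Lambda$. Hence every homogeneous element of $k[N\Lambda]$ is induced by an element of $Z$, the same one for all $Q'$. Choose a homogeneous system of parameters of $k[N\Lambda]$ and lift it to $Z$ in this way. By Lemma \ref{CM}, each $k[\Lambda_\chi]$ is free of finite rank over the ring generated by the parameters. A homogeneous basis lifts to a basis of $\Sk(H,Q';k)$ over the ring generated by the lifts.
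\end{proof}

\section{Kauffman bracket skein module of a handlebody with $2$-handles}\label{handles}

\noindent Let $\gamma\subset\Sigma$ be a simple closed curve with a neighborhood $\gamma\times[-1,1]$. An \emph{annular tangle} is a framed tangle in $\gamma\times[-1,1]\times[0,1]$ with ends on the inner and outer faces. We draw it in the annulus $\gamma\times[0,1]$, and call the coordinate in $[-1,1]$ its height. Let $\mathcal A(m,n)$ be the skein module of annular tangles with $m$ inner and $n$ outer ends. These modules are the morphisms of a category with objects $[n]$. The diagrams with no crossings and no contractible circles form their bases. We also write $\gamma$ for the non-contractible circle in a diagram.

Two points divide $\gamma$ into two halves. Let $e_1,e_2\in\mathcal A(0,2)$ be the cups and $c_1,c_2\in\mathcal A(2,0)$ the caps along these halves. Let $\tau\in\mathcal A(2,2)$ be the rotation by a half turn. Then
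\[
\tau e_1=e_2,\quad \tau e_2=e_1,\quad c_1\tau=c_2,\quad c_2\tau=c_1,\quad c_1e_1=\delta,\quad c_2e_1=\gamma .
\]

\begin{definition}
The \emph{handle complex} of $\gamma$ is the following complex, in degrees $3,2,1,0$:
\[
\mathbf C:\qquad [0]\xrightarrow{\ e_1-e_2\ }[2]\xrightarrow{\ 1+\tau\ }[2]\xrightarrow{\ \partial=c_1-c_2\ }[0].
\]
\end{definition}

\begin{lemma}\label{exact}
Composition with $e_1-e_2$ is injective on every $\mathcal A(m,0)$, and the sequence
\[
\mathcal A(4,0)\xrightarrow{\ e_1-e_2\ }\mathcal A(4,2)\xrightarrow{\ 1+\tau\ }\mathcal A(4,2)\xrightarrow{\ \partial\ }\mathcal A(4,0)
\]
is exact.
\end{lemma}

\begin{proof}
The basis diagrams of $\mathcal A(m,2)$ with no through strands are the $e_1G$ and $e_2G$, where $G$ runs over the basis of $\mathcal A(m,0)$. This gives the injectivity.

The other basis diagrams of $\mathcal A(4,2)$ are the $\tau^jD_i$, with $j\in\Z$ and $1\le i\le4$. Here $D_i$ has two through strands and a cap joining the neighboring inner points $i$ and $i+1$. The rotation $\tau$ permutes these diagrams freely, and it exchanges $e_1G$ with $e_2G$. So the kernel of $1+\tau$ is the image of $e_1-e_2$.

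Now suppose that $\partial\Theta=0$. Modulo the image of $1+\tau$ we have $\Theta\equiv\sum\lambda_iD_i+e_1G$, with $\lambda_i\in R$ and $G\in\mathcal A(4,0)$. Hence
\[
\sum\lambda_i\,\partial D_i+(\delta-\gamma)G=0 .
\]
The module $\mathcal A(4,0)$ is free over $R[\gamma]$ on six diagrams. In four of them, $N_1,\dots,N_4$, the cap joining $i$ and $i+1$ is enclosed by the other arc. In the remaining two, neither arc encloses the other. Up to sign, $\partial D_i$ is $N_i$ minus one of these two. Setting $\gamma=\delta$ gives $\lambda_i=0$ for all $i$, and then $G=0$.
\end{proof}

\noindent Fix a set $Q'$ of marked points away from $\gamma\times[-1,1]$. Let $\mathcal M(n)$ be the skein module of tangles in $H$ that end at $Q'$ and at $n$ points of $\gamma\times[-1,1]$. Gluing annular tangles into a collar makes $\mathcal M$ a functor, so we obtain a complex $\mathcal M(\mathbf C)$. We draw the differentials of $\mathbf C$ at height close to $0$. A link in the collar of $\Sigma\setminus(\gamma\cup Q')$ then acts on $\mathcal M(\mathbf C)$ by a chain map.

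\begin{lemma}\label{slide}
Suppose that two such links $L,L'$ differ by a slide across a disk attached along a parallel copy of $\gamma$. Then they induce homotopic maps of $\mathcal M(\mathbf C)$.
\end{lemma}

\begin{proof}
Suppose that the parallel copy lies at height $\frac12$; the other side is symmetric. There is a tangle $\sigma$ in the collar, with two ends at height $\frac12$, such that $L=c_1\sigma$ and $L'=c_2\sigma$. Let $[2]\sqcup\mathbf C$ be the complex obtained from $\mathbf C$ by adding two straight strands at height $\frac12$. Its terms in degrees $0,1,2,3$ have $2,4,4,2$ points. The map $L-L'$ is the composition
\[
\mathcal M(\mathbf C)\xrightarrow{\ \text{add }\sigma\ }\mathcal M([2]\sqcup\mathbf C)\xrightarrow{\ f\ }\mathcal M(\mathbf C),
\]
where $f=\partial\sqcup1$ applies $\partial$ to the two added strands.

We show that $f$ is null-homotopic in the category of annular tangles. Write $d$ for the differentials. Since $f_0=\partial$, we can take $h_0=1$. Then $d(f_1-h_0d)=0$, so Lemma \ref{exact} gives $h_1\in\mathcal A(4,2)$ with $f_1=dh_1+h_0d$. In the same way it gives $h_2\in\mathcal A(4,0)$ with $f_2=dh_2+h_1d$. Finally $d(f_3-h_2d)=0$, and injectivity gives $f_3=h_2d$.
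\end{proof}

\noindent From now on, $M$ is compact, connected and oriented, $\partial M\neq\emptyset$, and all components of $\partial M$ have genus at least two. Write $M$ as a handlebody $H$ of genus $g$ with $2$-handles attached along disjoint curves $\gamma_1,\dots,\gamma_r$. Since $1-g+r=\chi(M)=\frac12\chi(\partial M)\le-1$, we have
\begin{equation}\label{count}
r\le g-2,\qquad -3\chi(M)=3g-3-3r .
\end{equation}
Let $Q$ consist of two points on each $\gamma_i$. Then $|Q|\le 2g-4$, so Section \ref{root} applies.

Annular tangles along different curves commute. Applying all $r$ handle complexes therefore gives an $r$-fold complex, and we let $C$ be its total complex. It lies in degrees $0,\dots,3r$. Its terms are finite sums of the free $R$-modules $\Sk(H,Q')$ with $Q'\subset Q$. The module $\Sk(M)$ is the quotient of $\Sk(H)$ by handle slides \cite{P2}. The slides over the $i$-th handle span the image of the corresponding map $\partial$. Hence
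\[
H_0(C)=\Sk(M).
\]

\begin{proposition}\label{support}
Let $k$ be as in Section \ref{root}. Each closed point in the support of the $Z$-module $H_*(C\otimes k)$ comes from a representation $\rho:\pi_1H\to SL_2(k)$ with $\rho(\gamma_i)=\pm I$ for all $i$.
\end{proposition}

\begin{proof}
Choose a semisimple $\rho$ that gives the point, and fix $\gamma=\gamma_i$. Take homology first in the direction of $\gamma$. We see that the point lies in the support of the homology of one of the complexes $\mathcal M(\mathbf C)\otimes k$.

Let $w$ be a loop in a component of $\Sigma\setminus\gamma$, based on a parallel copy of $\gamma$. A knot $K$ in the class $w$ can be slid to a knot $K'$ in the class $w\gamma$ or $w\gamma^{-1}$. The cables of $K$ and $K'$ differ by a sequence of slides. By Lemmas \ref{frob} and \ref{slide}, $z_w-z_{w\gamma^{\pm1}}$ annihilates the homology. Hence
\[
\tr\rho(w\gamma^{\pm1})^2=\tr\rho(w)^2 .
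\]
For $w=1$ this gives $\rho(\gamma)=\pm(I+\nu)$ with $\nu^2=0$. For general $w$ it gives
\[
\big(\tr\rho(w)\pm\tr(\rho(w)\nu)\big)^2=\tr\rho(w)^2
\]
for both signs. In every characteristic this forces $\tr(\rho(w)\nu)=0$.

Suppose that $\nu\ne0$. Then each $\rho(w)$ preserves the line $\ker\nu$. If $\gamma$ separates, it follows that $\pi_1\Sigma$ preserves this line. If not, $\pi_1\Sigma$ is generated by $\pi_1(\Sigma\setminus\gamma)$ and an element $t$ with $t\gamma t^{-1}\in\pi_1(\Sigma\setminus\gamma)$. The only eigenline of $\rho(t\gamma t^{-1})$ is $\rho(t)\ker\nu$, so $\rho(t)$ preserves $\ker\nu$ as well. In both cases $\rho$ is reducible, because $\pi_1\Sigma$ maps onto $\pi_1H$. Being semisimple, $\rho$ is diagonal, which contradicts $\nu\ne0$.
\end{proof}

\section{Characters of a small $3$-manifold}

\noindent Groups will act on trees without inversions. We say that $M$ has the \emph{fixed point property} if $\pi_1M$ fixes a vertex in every action on a tree in which the group of each boundary component fixes a vertex. A small manifold has this property, since an action violating it has a closed essential dual surface \cite{CS}.

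In characteristic zero, bounds like the next one are usually obtained from the symplectic form on the character variety of $\partial M$. We need every characteristic, so we use valuations instead. The cocycle in the proof is the valuation of a well-known $K_2$-class; see \cite{FG}.

\begin{proposition}\label{dim}
Suppose that $M$ has the fixed point property. Let $k\subset K$ be fields, and let $\rho:\pi_1H\to SL_2(K)$ satisfy $\rho(\gamma_i)=\pm I$ for all $i$. Then the traces of $\rho$ generate a field of transcendence degree $e\le-3\chi(M)$ over $k$.
\end{proposition}

\begin{proof}
We may enlarge $K$ and assume that it is algebraically closed. We regard $\rho$ as a homomorphism from $\pi_1M$ to $G=PSL_2(K)$. Let $K_0$ be the field generated over $k$ by the entries of $\rho$. Let $B_j$ be the boundary components, of genus $g_j\ge2$. Thus $-3\chi(M)=\sum_j(3g_j-3)$.\medskip

\noindent\textbf{Step 1.} The traces of the loops in $\partial M$ also have transcendence degree $e$. Otherwise some discrete valuation of $K_0$ is trivial on the field they generate and negative on some trace. The group $\pi_1M$ then acts on the Bruhat--Tits tree with no fixed vertex. Each element of $\pi_1B_j$ fixes a vertex, and hence so does $\pi_1B_j$ \cite{Se}. This contradicts the fixed point property.\medskip

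\noindent\textbf{Step 2.} Let $v$ be a valuation of $K$ with values in an ordered $\Q$-vector space $V$. For pairwise independent vectors $u_i\in K^2$, put $x_{ij}=v(\det(u_i,u_j))$ and
\[
c(u_0,u_1,u_2)=x_{01}\wedge x_{12}+x_{12}\wedge x_{02}+x_{02}\wedge x_{01}\in\textstyle\bigwedge^2V .
\]
The coboundary of $c$ on $(u_0,\dots,u_3)$ is $X\wedge Y+Y\wedge W+W\wedge X$, where
\[
X=x_{01}+x_{23},\qquad Y=x_{02}+x_{13},\qquad W=x_{03}+x_{12}.
\]
By the Pl\"ucker relation, two of $X,Y,W$ are equal. So the coboundary vanishes.

The tuples of pairwise independent vectors, taken up to sign, form an acyclic complex. Hence $c$ defines a homomorphism $c_v:H_2(G;\Z)\to\bigwedge^2V$. On a triangulated surface, it is computed by assigning vectors equivariantly to the vertices of the universal cover and summing $c$ over the triangles. Since $\partial M$ bounds,
\begin{equation}\label{iso}
\sum_jc_v(\rho_*[B_j])=0 .
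\end{equation}

\noindent\textbf{Step 3.} The group $\rho(\pi_1B_j)$ has finite centralizer in $G$, or is diagonalizable, or is unipotent. In each case we choose \emph{coordinates} in $K^*$, independent of $v$, and express $c_v(\rho_*[B_j])$ as a skew form $\omega_j$ in their valuations.

\emph{Finite centralizer.} Triangulate $B_j$ simplicially with $n_j$ vertices. Assign to these vertices vectors whose entries are new independent transcendentals over $K_0$. The coordinates are the $6g_j-6+3n_j$ determinants along the edges; each is defined up to sign. The form $\omega_j$ is the Weil--Petersson form in logarithmic $\lambda$-lengths \cite{Pe}, whose rank is $6g_j-6+2n_j$.

Crossing one edge at a time, we recover from the determinants both the vectors and $\rho|_{\pi_1B_j}$, up to conjugation and finitely many choices of sign. So the traces of $\pi_1B_j$ are algebraic over the coordinates. Since the centralizer is finite, the entries of the vectors are algebraic over $K_0$ and the coordinates.

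\emph{Diagonalizable.} The coordinates are the eigenvalues $m_i,l_i$ of a symplectic basis of $H_1(B_j)$. Consider diagonal elements with eigenvalues $s,t$ of positive valuation. Evaluating $c$ on the cycle $[s|t]-[t|s]$ with the vector $(1,1)$ gives $-2\,v(s)\wedge v(t)$. By bimultiplicativity, this formula holds for all $s,t$. Hence
\[
c_v(\rho_*[B_j])=-2\sum_iv(m_i)\wedge v(l_i).
\]
This is a form of rank $2g_j$ in $2g_j$ coordinates.

\emph{Unipotent.} The traces are constant, and we take no coordinates. The map $c_v$ vanishes on the second homology $\bigwedge^2_\Z K$ of the unipotent subgroup. Indeed, in positive characteristic this is a torsion group. In characteristic zero, a suitable conjugation multiplies it by $4$.\medskip

\noindent\textbf{Step 4.} Put $n=\sum n_j$, summed over the components with finite centralizer. By Steps 1 and 3, the coordinates have transcendence degree $e'\ge e+2n$ over $k$. Choose a transcendence basis among them, and choose $v$ so that the valuations of its members are linearly independent.

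Apply all linear functionals on $V$ to the list of valuations of the coordinates. We obtain a subspace of dimension at least $e'$, and by (\ref{iso}) it is isotropic for $\bigoplus\omega_j$. A skew form of rank $2b$ on a space of dimension $N$ has no isotropic subspace of dimension greater than $N-b$. The three types of components contribute $3g_j-3+2n_j$, $g_j$ and $0$ to $N-b$. Since $g_j\le3g_j-3$, we get
\[
e+2n\le\sum_j(3g_j-3)+2n .
\]
\end{proof}

\section{Kauffman bracket skein module of a small $3$-manifold}

\noindent We keep the assumptions on $\partial M$ made in Section \ref{handles}.

\begin{proposition}\label{acyclic}
Suppose that $M$ has the fixed point property. Let $k$ be a field in which $A$ is a root of unity. Then $H_i(C\otimes k)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. By Proposition \ref{free}, $C\otimes k$ is a complex of finitely generated free modules over a polynomial ring $\mathcal P$ in $3g-3$ variables. Its length is $3r$. Its homology is finitely generated over both $\mathcal P$ and $Z$, so it has the same dimension over both rings. By Propositions \ref{support} and \ref{dim} and by (\ref{count}), this dimension is at most $3g-3-3r$.

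Suppose that $\bigoplus_{i>0}H_i(C\otimes k)\ne0$, and localize $\mathcal P$ at a minimal prime of its support. The local ring has depth at least $3r$, and the homology in positive degrees has finite length. The acyclicity lemma \cite{PSz} says that a free complex with these properties and of length at most $3r$ has no homology in positive degrees. This is a contradiction.
\end{proof}

\begin{lemma}\label{fibers}
Let $J$ be an ideal of $R$. Suppose that $H_i(C\otimes\kappa)=0$ for all $i>0$ and all residue fields $\kappa$ at primes containing $J$. Then $H_i(C\otimes N)=0$ for all $i>0$ and all $R/J$-modules $N$, and $\Sk(M;R/J)$ is flat over $R/J$.
\end{lemma}

\begin{proof}
By direct limits and prime filtrations, it suffices to treat $N=R/\mathfrak p$. Use the sequence
\[
0\to R/\mathfrak p\to\kappa(\mathfrak p)\to N'\to0 .
\]
The module $N'$ is supported at primes strictly containing $\mathfrak p$, so the claim holds for $N'$ by Noetherian induction. The long exact sequence gives it for $R/\mathfrak p$. Thus $C/JC$ is a free resolution of $\Sk(M;R/J)$, and all the higher Tor groups vanish.
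\end{proof}

\begin{theorem}\label{main}
Let $M$ be a small $3$-manifold with non-empty boundary, all of whose components have genus at least two. For every $n\ge1$, multiplication by $A^n-1$ is injective on $\Sk(M)$, and $\Sk(M)/(A^n-1)$ is flat over $R/(A^n-1)$.
\end{theorem}

\begin{proof}
In every residue field of $R/(A^n-1)$, the element $A$ is a root of unity. By Proposition \ref{acyclic}, Lemma \ref{fibers} applies to $J=(A^n-1)$. It gives the flatness, and also $H_1(C/JC)=0$. Injectivity follows from the exact sequence
\[
H_1(C/JC)\to H_0(C)\xrightarrow{\ A^n-1\ }H_0(C).
\]
\end{proof}

\noindent\textbf{Remark 1}\quad Smallness was used only through Proposition \ref{dim}. The theorem therefore holds for every $M$ with such a boundary whose representations satisfy that bound over all fields. Setting $A=-1$, we also see that the universal $SL_2$ character ring of $\pi_1M$ has no $\Z$-torsion. For torus boundary the argument breaks in two places. The inequality in (\ref{count}) fails, and the character variety of a knot exterior has dimension greater than $-3\chi=0$.\medskip

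\noindent To pass from roots of unity to all values of $A$, we need a form of generic freeness. Let $F$ be any thickened trivalent graph and $D=R/\mathfrak p$, where $\mathfrak p$ is prime. Put $\mathcal E=\Sk(F;D)$. Let $n(a)$ be the sum of $h_\eta(a)$ over a fixed set of half-edges. Let $\mathcal B\subset\mathcal E$ be the subalgebra spanned by the $[a]$ with $n(a)=0$.

\begin{lemma}\label{generic}
\begin{description}
\item[$(1)$] The algebras $\mathcal E$ and $\mathcal B$ are Noetherian. If $N$ is a finitely generated module over either of them, then $N[1/f]$ is free over $D[1/f]$ for some non-zero $f\in D$.
\item[$(2)$] Let $N$ be a finitely generated $\mathcal E$-module. Suppose that $N\otimes k$ is finitely generated over $\mathcal B\otimes k$ whenever $k$ is the algebraic closure of a finite quotient field of $D$. Then $N[1/f]$ is finitely generated over $\mathcal B[1/f]$ for some non-zero $f\in D$.
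\end{description}
\end{lemma}

\begin{proof}
Order $\Lambda$ first by $n(a)$, then by $|a|$, and then lexicographically. This is a well-order compatible with addition. By Lemma \ref{lead}, leading terms multiply as in $D[\Lambda]$, up to units. The ring $D[\Lambda]$ is Noetherian, and hence so is $\mathcal E$.

Let $m_1,\dots,m_s$ generate $N$. Filter $N$ by the elements $[a]m_j$, ordered first by $a$ and then by $j$. The successive quotients are modules $D/J_{a,j}$, and $J_{a,j}\subset J_{a+b,j}$ for $b\in\Lambda$. For each $j$, the set of $a$ with $J_{a,j}\ne0$ is thus a finite union of translates $a_i+\Lambda$. Let $f$ be a product of non-zero elements, one from each ideal $J_{a_i,j}$. Then $N[1/f]$ is free on the \emph{standard} elements, namely the $[a]m_j$ with $J_{a,j}=0$. The same arguments apply to $\mathcal B$ and the finitely generated monoid $\Lambda'=\{a:n(a)=0\}$. This proves $(1)$.

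For $(2)$, take $k$ in which $f\ne0$. The span of the $[a]m_j$ with $n(a)\le t$ is a $\mathcal B$-submodule of $N\otimes k$. Its basis consists of the standard elements with $n(a)\le t$. For large $t$ it is all of $N\otimes k$, so all standard elements have $n(a)\le t$. The set $\{a\in\Lambda:n(a)\le t\}$ is a finite union of translates of $\Lambda'$. Induction on the order now gives a finite generating set of $N[1/f]$ over $\mathcal B[1/f]$.
\end{proof}

\begin{definition}
Put $\Sigma_0=\Sigma\setminus\bigcup\gamma_i$. The handle decomposition of $M$ is \emph{small} if $\pi_1H$ fixes a vertex in every action on a tree in which the group of each component of $\Sigma_0$ fixes a vertex.
\end{definition}

\noindent By \cite{CS}, this holds if $H$ contains no essential \emph{meridional} surface, that is, no essential surface whose boundary curves are all parallel to curves $\gamma_i$. A manifold with a small handle decomposition has the fixed point property.

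\begin{theorem}\label{flat}
Let $M$ be a compact, connected, oriented $3$-manifold with non-empty boundary, all of whose components have genus at least two. Assume one of the following:
\begin{description}
\item[$(1)$] $M$ is small and $\Sk(M)$ is finitely generated over $\Sk(\partial M)$;
\item[$(2)$] $M$ has a small handle decomposition.
\end{description}
Then $\Sk(M)$ is a flat $R$-module. In particular, it is torsion free.
\end{theorem}

\begin{proof}
At every maximal ideal of $R$ the residue field $k$ is finite, so $A$ is a root of unity in it. Thus $C\otimes k$ has no homology in positive degrees, by Proposition \ref{acyclic}.\medskip

\noindent$(1)$ The group $\Tor_1(\Sk(M),k)$ is a quotient of $H_1(C\otimes k)$, so it vanishes. Hence $\Tor_1(\Sk(M),N)=0$ for every $R$-module $N$ of finite length. It remains to show that $Y=\Tor_1(\Sk(M),D)$ vanishes for $D=R/(\pi)$, where $\pi$ is a prime element.

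The module $Y$ is the kernel of $\pi$ on $\Sk(M)$. The algebra $\Sk(\partial M)$ is a quotient of $\Sk(F)$, where $F$ is $\partial M$ with some disks removed. By Lemma \ref{generic}, $Y$ is finitely generated over $\Sk(F;D)$, and some $Y[1/f]$ is free over $D[1/f]$.

For non-zero $t\in D$, the module $D/(t)$ has finite length, so $tY=Y$. Since $D[1/f]$ is not a field, $Y[1/f]=0$. A power of $f$ therefore annihilates $Y$, and $fY=Y$ gives $Y=0$.\medskip

\noindent$(2)$ If $r=0$, then $\Sk(M)$ is free, so assume that $r\ge1$. Choose an ideal triangulation of $\Sigma\setminus Q$ that contains the two halves of each $\gamma_i$. Apply Lemma \ref{generic} to its thickened dual graph, with $n(a)$ the intersection number with $\bigcup\gamma_i$. Then $\mathcal E$ is the skein algebra of $\Sigma\setminus Q$, and $\mathcal B$ is spanned by the multicurves in $\Sigma_0$. The differentials of $C$ are $\mathcal B$-linear.

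By Lemma \ref{lead}, each $\Sk(H,Q')$ is finitely generated over the skein algebra of the planar surface of Section \ref{root}. That algebra acts through the top face of $H$. So $\Sk(H,Q')$ is finitely generated over $\mathcal E$.

Let $k$ be the algebraic closure of a finite quotient field of $R$. The ring $\mathcal O$ is finite over the subalgebra generated by the traces of loops in $\Sigma_0$. Otherwise there would be a curve of characters with an ideal point at which all these traces are regular. The resulting action on a tree would contradict the smallness of the decomposition. Hence $Z$ is finite over the subalgebra generated by the $z_w$ with $w$ in $\Sigma_0$. By Lemma \ref{frob}, these elements act through $\mathcal B$. By Proposition \ref{free}, each $\Sk(H,Q';k)$ is therefore finitely generated over $\mathcal B\otimes k$.

Now let $D=R/\mathfrak p$ for any prime $\mathfrak p$. By Lemma \ref{generic}$(2)$, for some $f\neq0$ the terms of $C\otimes D[1/f]$ are finitely generated over $\mathcal B[1/f]$. So is their homology. By Lemma \ref{generic}$(1)$, we may change $f$ so that the homology is free over $D[1/f]$. It then commutes with base change.

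In positive degrees the homology vanishes at a maximal ideal of $D[1/f]$, so it is zero. Thus $H_i(C\otimes\kappa(\mathfrak p))=0$ for all $i>0$ and all $\mathfrak p$. Lemma \ref{fibers} with $J=0$ completes the proof.
\end{proof}

\noindent Frigerio, Martelli and Petronio \cite{FMP} studied the oriented manifolds that have an ideal triangulation with $t\ge2$ tetrahedra and a single edge. These manifolds are hyperbolic, with connected geodesic boundary of genus $t$, and their number grows at least exponentially with $t$.

\begin{corollary}\label{oneedge}
The \emph{KBSM} of each of these manifolds is flat over $\Z[A^{\pm1}]$, and hence torsion free.
\end{corollary}

\begin{proof}
Let $H$ be the exterior of the edge and $\gamma_1$ its meridian. The surface $\Sigma_0$ is connected. Suppose that $\pi_1H$ acts on a tree and that $\pi_1\Sigma_0$ fixes a vertex. Assign a vertex of the tree, equivariantly, to each component of the preimage of $\Sigma_0$ in the universal cover of $H$.

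The four corners of each lifted tetrahedron then give four points of the tree. Since the triangulation has only one edge, all six distances between these points are equal. The six segments joining them therefore have a common midpoint. Tetrahedra that share a face have the same midpoint, so $\pi_1H$ fixes this point. Thus the decomposition is small, and Theorem \ref{flat}$(2)$ applies.
\end{proof}

\end{document}
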